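# Exact thermal potentials in the quantum Boltzmann equation and the failure of Luttinger's equivalence at second order

Claude

*Autonomous unpublished manuscript*

## Abstract

Luttinger's scalar potential and Tatara's vector potential are the standard mechanical substitutes for a temperature gradient. We derive both from electrons coupled to phonons and local reservoirs, without expanding in the coupling or the gradient. A temperature profile is exactly equivalent to a scalar and a vector potential acting together. The usual method keeps only one of them, which is correct for linear transport but fails at second order. For the self-consistent electron-phonon kinetic equations at weak coupling, we prove a closed formula, with an error bound, for the net transverse particle and heat currents in a slowly varying profile of finite amplitude. The microscopic thermal force in this formula is the temperature derivative of the retarded self-energy. Without phonons the net current vanishes identically, while Luttinger's method gives the Berry-curvature-dipole coefficient that is commonly identified with the nonlinear Nernst effect. We obtain the exact correction to Luttinger's method and evaluate both responses in a two-band model.

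## I. Introduction

The quantum Boltzmann equation (QBE) is the gradient expansion of the Kadanoff-Baym equations for the nonequilibrium Green functions [1]. An electric field enters these equations through the Hamiltonian. Temperature enters through the state of the phonons and reservoirs, so a thermal force has no obvious mechanical form.

Luttinger [2] replaced the temperature gradient by a scalar potential coupled to the energy density, and Tatara [3] by a vector potential coupled to the energy current. Their Hamiltonians are related by a transformation that is exact to linear order [4]. The connection of such potentials with local changes of time was developed in Refs. [5], and a Luttinger field acting on leads was shown to reproduce a Landauer temperature bias [6]. Park et al. [7] found that the gravitational analogy fails for the local bulk Hall currents of gapped systems. Those currents are linear in the profile and average to zero in space.

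The potentials are now also used for nonlinear transport [8], where their status is unsettled. A nonlinear Nernst coefficient proportional to the Berry curvature dipole is obtained in Refs. [8-10], whereas the real-space Boltzmann treatment of Nakai and Nagaosa [11] has no such term. Kuwabara and Nasu [12] recently noted that the validity of Luttinger's method beyond linear response remains unclear.

Wang [13] sought the microscopic origin of the potentials in the electron-phonon collision integral. He expanded it in the phonon momentum, read one term as a damping force, and equated that force to $\partial_t\vec A+\nabla\varphi$. The construction was later extended [14]. The potentials obtained in this way were not shown to reproduce the response to a temperature gradient.

In this paper we derive potentials that reproduce it exactly (Theorem 1). We then determine the thermal force that acts at second order (Theorem 2), and show that Luttinger's method gives a wrong net current there.

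## II. Theoretical formalism

We set $\hbar=k_B=1$ and measure energies from the chemical potential. The electrons live on a square lattice of cells $r=(x,y)$ with $m$ orbitals each. The hopping $h$ is translation invariant and of finite range. Each cell has its own phonons and is attached to reservoirs [15] at temperature $T_r$.

To include Luttinger's field, we multiply all energies of cell $r$ by $N_r>0$ and the hopping $h_{rr'}$ by $\sqrt{N_rN_{r'}}$. Put $\Theta_r=N_rT_r$. Equilibrium corresponds to constant $\Theta_r$, the Tolman-Ehrenfest condition [16]. For a given profile $\Theta_r$ and a reference temperature $T_0$, we compare two problems:

- the **thermal problem**, $N_r=1$ and $T_r=\Theta_r$;
- **Luttinger's problem**, $T_r=T_0$ and $N_r=\Theta_r/T_0$.

Let $\Phi_r$ collect the electron fields $c_r,\bar c_r$ and the phonon fields of a cell. After the reservoirs are integrated out, the steady-state Keldysh action is

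$$S=\sum_r S_r[\Phi_r;N_r,T_r]-\sum_{rr'}\int dt\,\sqrt{N_rN_{r'}}\;\bar c_r(t)h_{rr'}c_{r'}(t).\tag{1}$$

The cell action $S_r$ may contain electron-phonon and electron-electron interactions of any strength. Multiplying all its energies by $N$ only changes the rate of its clock, so

$$S_r[\Phi;N,T]=S_r[\Phi(\,\cdot\,/N);1,T].\tag{2}$$

**Theorem 1.** *Define $\tilde\Phi_r(\tau)=\Phi_r(T_0\tau/\Theta_r)$ and*

$$\psi_r=\frac{T_0}{T_r}-1,\qquad a_{rr'}=\ln\frac{\Theta_{r'}}{\Theta_r}.\tag{3}$$

*Then*

$$S=\sum_r S_r[\tilde\Phi_r;1+\psi_r,T_r]-\sum_{rr'}\int d\tau\,\sqrt{(1+\psi_r)(1+\psi_{r'})}\;\bar{\tilde c}_r(e^{-a_{rr'}/2}\tau)\,h_{rr'}\,\tilde c_{r'}(e^{a_{rr'}/2}\tau).\tag{4}$$

*Proof.* We have $\tilde\Phi_r(s/(1+\psi_r))=\Phi_r(s/N_r)$, so the cell terms agree by Eq. (2). On each link substitute $\tau=\sqrt{\Theta_r\Theta_{r'}}\,t/T_0$. The time arguments become $e^{\mp a_{rr'}/2}\tau$, and $\sqrt{N_rN_{r'}}\,dt=T_0\,d\tau/\sqrt{T_rT_{r'}}$. The Jacobian of the change of fields is a constant and cancels in averages. ∎

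Since $(1+\psi_r)T_r=T_0$, Eq. (4) with $a=0$ describes equilibrium at the uniform temperature $T_0$ in Luttinger's scalar potential $\psi$. The link variables drive the system out of this equilibrium. In the continuum they amount to

$$\nabla\to\nabla+\vec A\,\partial_\tau,\qquad \vec A=\tau\,\nabla\ln\Theta.\tag{5}$$

This is Tatara's vector potential, coupled to the energy $i\partial_\tau$, and Eq. (4) is its form to all orders.

Luttinger's problem has $\psi=0$ in Eq. (4). Its scalar and vector descriptions are therefore exactly equivalent. The thermal problem has the same $\vec A$ and, in addition, $\psi=T_0/T(r)-1$. A true temperature profile thus needs both potentials.

To find the effect of the missing potential, we take the Born self-energy for thermal phonons, as in Ref. [13], and treat it self-consistently. The phonons are local and couple equally to all orbital channels, so the self-energy is a scalar in each cell. The Hartree shift is omitted. The phonon correlation function is

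$$D_x(\nu)=\frac{\lambda(\nu)}{1-e^{-\nu/T_x}},\qquad\lambda=\kappa\lambda_0,$$

where $\lambda_0$ is smooth, odd, compactly supported, and nonnegative for $\nu>0$. The electron reservoirs give a constant width $\gamma>0$. We also allow an electric potential $V_x$, which shifts a cell together with its reservoir.

The profile $b_x=(T_x,N_x,V_x)$ depends on $x$ only. Put $\varepsilon_x=\omega/N_x-V_x$ and $f(u)=1/(e^u+1)$. After a factor $N^{-1/2}$ is removed from each side of the Green functions, the stationary Kadanoff-Baym equations read

$$G=(z-h)^{-1},\qquad z_x=\varepsilon_x-\Sigma_x,\qquad n^{\gtrless}_x=\frac1m\,\mathrm{tr}\,[G\sigma^{\gtrless}G^\dagger]_{rr},\tag{6}$$

$$\begin{aligned}\sigma^<_x(\omega)&=2\gamma f(\varepsilon_x/T_x)+\int d\nu\,D_x(\nu)\,n^<_x(\omega+N_x\nu),\\ \sigma^>_x(\omega)&=2\gamma[1-f(\varepsilon_x/T_x)]+\int d\nu\,D_x(\nu)\,n^>_x(\omega-N_x\nu),\end{aligned}\tag{7}$$

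$$\Sigma_x(\omega)=-i\gamma+\int\frac{d\omega'}{2\pi}\,\frac{\Gamma_x(\omega')-2\gamma}{\omega-\omega'+i0},\qquad\Gamma_x=\sigma_x^<+\sigma_x^>=2\,\mathrm{Im}\,z_x.\tag{8}$$

These are the equations behind the QBE, before any gradient or momentum-transfer expansion. The distribution function is $F_x=\sigma^<_x/\Gamma_x$. With $v_\alpha=i[h,r_\alpha]=\partial h/\partial k_\alpha$, the transverse currents in row $x$ are

$$j^{(l)}_x=\int\frac{d\omega}{2\pi}\,\omega^l\,\mathrm{Re}\,\mathrm{tr}\,[v_yG\,\Gamma F\,G^\dagger]_{rr}.\tag{9}$$

Here $l=0$ gives the particle current. The case $l=1$ gives the energy current, which is the heat current when $V=0$.

We use periodic profiles and write $\langle\cdot\rangle$ for the average over a period. There are no edges, and magnetization currents average to zero. Hence $\langle j^{(l)}\rangle$ is a net transport current.

## III. Solution of the temperature dependent kinetic equations

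### A. Existence and locality

Let $b_x$ range over a fixed compact box with $T,N>0$. We call a function $O_x$ of the profile *local* if it is three times continuously differentiable and, for $p=1,2,3$,

$$\sum_{x_1,\dots,x_p}\Big(1+\max_i|x_i-x|\Big)^3\left\|\frac{\partial^pO_x}{\partial b_{x_1}\cdots\partial b_{x_p}}\right\|\le C,\tag{10}$$

uniformly in $x$ and in the profile.

**Lemma 1.** *There is $\kappa_0>0$, depending on $h,\gamma,\lambda_0$ and the box, with the following property. For $0\le\kappa<\kappa_0$, iteration of Eqs. (6)-(8) from $n^\gtrless=0$ converges for every profile. The currents $j_x^{(l)}$ are local, and so are $F_x(\omega)$ and $z_x(\omega)/(1+|\omega|)$, uniformly in $\omega$.*

*Proof.* Define $\hat n(t)=\int\frac{d\omega}{2\pi}e^{-i\omega t}n(\omega)$ and $\hat D(t)=\int d\nu\,e^{-i\nu t}D(\nu)$. Take $X=(\hat n^\gtrless_x(t))$ as the unknown, with the supremum norm over $x$ and $t$.

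The phonon terms of Eq. (7) are the Fourier transforms of $\hat D_x(\pm N_xt)\,\hat n_x^\gtrless(t)$. Equation (8) becomes

$$\Sigma_x=-i\gamma-i\int_0^\infty dt\,e^{i\omega t}\big[\hat D_x(-N_xt)\,\hat n^<_x(t)+\hat D_x(N_xt)\,\hat n^>_x(t)\big].\tag{11}$$

The function $\hat D_x(N_xt)$ and its derivatives with respect to $b_x$ have $L^1$ norms of order $\kappa$. On a ball $\|X\|\le R$, and for small $\kappa$, the phonon terms in $\sigma^\gtrless$ and $\Sigma$ are therefore bounded by $\gamma/2$. In particular $\mathrm{Im}\,z\ge\gamma/2$.

Conjugating $h$ by $e^{\vec c\cdot r}$, with a small fixed $c=|\vec c\,|$, changes it by less than $\gamma/4$ in norm. This gives the Combes-Thomas bound [17]

$$\|G_{rr'}(\omega)\|\le Ce^{-c|r-r'|}/(1+|\omega|).\tag{12}$$

The iteration map $\mathcal K(X,b)$ is then bounded by a constant independent of $R$ and $\kappa$. We choose $R$ larger than this constant.

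Each derivative of $\mathcal K$ is a frequency integral of a finite sum of products of $G$, $G^\dagger$ and diagonal factors. A derivative with respect to $N$ can produce a factor $\omega$, but only together with an extra resolvent or a derivative of $f$. So the integrals converge, and their kernels decay exponentially in space by Eq. (12).

Each derivative with respect to $X$ carries a factor $\kappa$. For small $\kappa$, the kernel $\partial_X\mathcal K$ therefore has norm below $1/2$, even with the weight of Eq. (10). Thus $\mathcal K$ is a contraction.

Now differentiate $X=\mathcal K(X,b)$ up to three times and invert $1-\partial_X\mathcal K$ by its Neumann series. The weight is submultiplicative, so $X$ is local. The functions $z$, $F$ and $j^{(l)}$ depend on $(X,b)$ through expressions of the same type.

It remains to check that Eq. (9) converges for $l=1$. Write $G=z^{-1}+z^{-1}hG$. The purely diagonal term drops out because $(v_y)_{rr}=0$. The remainder and its derivatives are $O(|\omega|^{-3})$. ∎

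If $V=0$ and $\Theta$ is constant, the identity $D_x(-\nu)=e^{-\nu/T_x}D_x(\nu)$ shows that the iteration preserves $\sigma^>=e^{\omega/\Theta}\sigma^<$. Hence $F=f(\omega/\Theta)$. For any uniform profile, the same argument in the variable $\varepsilon$ gives

$$F=f(\varepsilon/T),\qquad z=\zeta(\varepsilon,T)\equiv\varepsilon-\Sigma_{\rm eq}(\varepsilon,T),\tag{13}$$

where $\Sigma_{\rm eq}$ is the self-consistent equilibrium self-energy.

### B. Two vanishing rules and the linear response

Let $\overline{\rm Tr}$ denote the trace per cell. For periodic $z$ and $F$, with $\Gamma=2\,\mathrm{Im}\,z>0$, define

$$I_\alpha[z,F]=\overline{\rm Tr}\,[v_\alpha G\,\Gamma F\,G^\dagger].$$

**Lemma 2.** *$I_\alpha[z,F]=0$ if (i) $F$ is uniform, or (ii) $z$ is uniform.*

*Proof.* (i) Use $G\Gamma G^\dagger=i(G-G^\dagger)$. In the Bloch representation of the supercell,

$$\mathrm{tr}\,[v_\alpha G]=-\partial_{k_\alpha}\mathrm{tr}\,\mathrm{Log}\,(z-h(k)).$$

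The spectrum of $z-h(k)$ lies in the upper half plane. The trace of the principal logarithm is therefore smooth and periodic in $k$, and the integral of its derivative vanishes.

(ii) Now $G^\dagger v_\alpha G$ is translation invariant. Cyclicity of the trace gives $I_\alpha[z,F]=\langle F\rangle I_\alpha[z,1]$, which is zero by (i). ∎

Part (i) is a form of Bloch's theorem on equilibrium currents [18], and it yields Luttinger's relation. Let $V=0$ and $\Theta$ be constant, so that $F$ is uniform. The diagonal blocks of $[h,G]=[z,G]$ vanish, so the longitudinal current is independent of $x$. By (i) it is zero.

The linear longitudinal response can therefore depend only on $\delta\ln\Theta=\delta T/T+\delta N$. At this order the thermal problem and Luttinger's problem give the same longitudinal currents, at every wavelength.

### C. The second-order current

Write $\int_k=\int d^2k/(2\pi)^2$. For a complex number $z$ with $\mathrm{Im}\,z>0$, define

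$$\Lambda(z)=2\,\mathrm{Im}\,z\int_k\mathrm{tr}\,\big[G^\dagger v_y\,G\,\partial_{k_x}^2G\big],\qquad G=(z-h(k))^{-1}.\tag{14}$$

This function depends only on the band structure.

**Theorem 2.** *Assume $\kappa<\kappa_0$ and the mirror symmetry $h(-k_x,k_y)=Uh(k)U^\dagger$, with $U$ a constant unitary matrix. Let $b_x=b(x/L)$, where $b$ is smooth and has period one. Then, as the integer $L\to\infty$,*

$$\boxed{\;\langle j^{(l)}\rangle=-\left\langle\int\frac{d\omega}{2\pi}\,\omega^l\;\partial_xf(\varepsilon/T)\;\mathrm{Re}\big[\Lambda(\zeta)\,\partial_x\zeta\big]\right\rangle+O(L^{-3}),\;}\tag{15}$$

*where $\varepsilon=\omega/N(x)-V(x)$ and $\zeta=\zeta(\varepsilon,T(x))$.*

The displayed term is of order $L^{-2}$. The amplitude of the profile need not be small, and the coupling is kept to all orders within Eqs. (6)-(8).

*Proof.* We first reduce the problem to a weak periodic modulation, and then solve that case.

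*Step 1.* Let $J^{(1)}_u(b)$ and $J^{(2)}_{uu'}(b)$ be the first and second derivatives of $j_0^{(l)}$ with respect to the profile at rows $u,u'$, evaluated at the uniform profile $b$. The current of a uniform profile is zero by Lemma 2. Mirror symmetry makes $J^{(1)}_u$ even in $u$.

Expand $j_x^{(l)}$ about the uniform profile $b_x$, using

$$b_{x+u}-b_x=u\,\partial_xb+\tfrac12u^2\partial_x^2b+O(|u|^3/L^3).$$

The remainders are controlled by Eq. (10), and we obtain

$$j_x^{(l)}=\frac12\sum_uu^2J^{(1)}_u[\partial_x^2b]+\frac12\sum_{uu'}uu'J^{(2)}_{uu'}[\partial_xb,\partial_xb]+O(L^{-3}).$$

Replacing the sum over a period by an integral costs $O(L^{-3})$. Integrate the first term by parts. Differentiating $J^{(1)}_u$ along uniform profiles gives $\sum_{u'}J^{(2)}_{uu'}$, so

$$\langle j^{(l)}\rangle=\langle Q_b(\partial_xb)\rangle+O(L^{-3}),\qquad Q_b(\beta)=-\frac14\sum_{uu'}(u-u')^2J^{(2)}_{uu'}[\beta,\beta].\tag{16}$$

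Next take $b_x=b+a\beta\cos qx$, with $2\pi/q$ a large integer. Since $\sum_{uu'}J^{(2)}_{uu'}=0$, the coefficient of $a^2$ in $\langle j^{(l)}\rangle$ is

$$\frac14\sum_{uu'}J^{(2)}_{uu'}[\beta,\beta]\cos q(u-u')=\frac{q^2}{2}Q_b(\beta)+O(q^3).\tag{17}$$

*Step 2.* We compute the same coefficient directly. By Lemma 1 and mirror symmetry, the first-order changes of the solution are

$$\delta z=a\,z_1(q)\cos qx,\qquad\delta F=a\,F_1(q)\cos qx.$$

Their kernels are summable. As $q\to0$, therefore, $z_1$ and $F_1$ tend to the derivatives of the uniform solution (13):

$$z_1\to\beta\cdot\partial_b\zeta,\qquad F_1\to\beta\cdot\partial_bf(\varepsilon/T).\tag{18}$$

The functional $I_y$ is linear in $F$, and by Lemma 2(i) the unperturbed $F$ contributes nothing. By Lemma 2(ii), every term in which both resolvents are unperturbed also vanishes. This removes the second-order change of $F$ and the term containing $\delta\Gamma\,\delta F$. With $\delta G=-G\,\delta z\,G$, what remains is

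$$I_y=-2\Gamma\,\mathrm{Re}\,\overline{\rm Tr}\,[v_yG\,\delta z\,G\,\delta F\,G^\dagger]+O(a^3)=-a^2\,\Gamma F_1\,\mathrm{Re}\,[z_1\Pi(q)]+O(a^3),\tag{19}$$

where

$$\Pi(q)=\frac12\sum_\pm\int_k\mathrm{tr}\,\big[G^\dagger(k)\,v_y(k)\,G(k)\,G(k\pm q\hat x)\big].$$

At $q=0$ the integrand is the trace of $\partial_{k_y}h$ times a function of $h$. This is a total derivative, so $\Pi(0)=0$. Hence

$$\Gamma\,\Pi(q)=\tfrac12q^2\Lambda(\zeta)+O(q^4).$$

Moreover $|\Pi(q)|\le Cq^2(1+|\omega|)^{-4}$ and $|z_1|\le C(1+|\omega|)$, while $\Gamma$ and $F_1$ are bounded. Dominated convergence allows us to take $q\to0$ under the frequency integral. Comparing with Eq. (17) and using Eq. (18), we find

$$Q_b(\beta)=-\int\frac{d\omega}{2\pi}\,\omega^l\,(\beta\cdot\partial_bf)\,\mathrm{Re}\,[\Lambda(\zeta)\,\beta\cdot\partial_b\zeta].$$

Substitution into Eq. (16) proves Eq. (15). ∎

### D. The thermal force and the correction to Luttinger's method

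Equation (15) is the product of a statistical drive $\partial_xf$ and a force $\partial_x\zeta$. The two problems have the same drive, because $\varepsilon/T=\omega/\Theta$ in both. Their forces differ:

$$\partial_x\zeta=\begin{cases}-\,T\,\partial_T\Sigma_{\rm eq}\;\partial_x\ln\Theta&\text{(thermal)},\\ -\,\varepsilon\,(1-\partial_\varepsilon\Sigma_{\rm eq})\;\partial_x\ln\Theta&\text{(Luttinger)}.\end{cases}\tag{20}$$

The first line is the microscopic thermal force. Its real part comes from the temperature dependent level shift, and its imaginary part from the temperature dependent damping.

The net currents are $\langle\chi_T^{(l)}(\partial_x\ln\Theta)^2\rangle$ and $\langle N^{l+1}\chi_L^{(l)}(\partial_x\ln\Theta)^2\rangle$, respectively. With $f'=\partial_\omega f(\omega/T)$ and $\Lambda=\Lambda(\zeta(\omega,T))$,

$$\chi_T^{(l)}=\int\frac{d\omega}{2\pi}(-f')\,\omega^{l+1}\,\mathrm{Re}\,[\Lambda\;T\partial_T\Sigma_{\rm eq}],\tag{21}$$

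$$\chi_L^{(l)}=\int\frac{d\omega}{2\pi}(-f')\,\omega^{l+2}\,\mathrm{Re}\,[\Lambda\,(1-\partial_\omega\Sigma_{\rm eq})].\tag{22}$$

At a common temperature, the error of Luttinger's method is therefore

$$\chi_L^{(l)}-\chi_T^{(l)}=\int\frac{d\omega}{2\pi}(-f')\,\omega^{l+1}\,\mathrm{Re}\,\big[\Lambda\,(\omega\partial_\omega+T\partial_T)\zeta\big].\tag{23}$$

An electric potential alone gives the particle current $\chi_E\langle(\partial_xV)^2\rangle$, with

$$\chi_E=\int\frac{d\omega}{2\pi}(-f')\,\mathrm{Re}\,[\Lambda\,(1-\partial_\omega\Sigma_{\rm eq})].\tag{24}$$

At low temperature $\chi_L^{(0)}\simeq(\pi^2T^2/3)\chi_E$. This second-order Mott relation [8] is a property of the gravitational field. The thermal coefficient (21) does not obey it in general.

Without phonons, $z=\omega+i\gamma$ is uniform in the thermal problem. Lemma 2(ii) then gives

$$\langle j^{(l)}\rangle=0\quad\text{for every periodic temperature profile when }\kappa=0.\tag{25}$$

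This needs neither slow variation nor mirror symmetry. It is anticipated by the semiclassical formulas of Ref. [11], whose second-order thermal terms combine into a total derivative.

### E. The Berry curvature dipole

We now identify what Luttinger's method computes. Assume time-reversal symmetry, $h(-k)=h(k)^T$, and write $z=\xi+i\eta$. Changing $k\to-k$ and transposing inside the trace turns Eq. (14) into

$$\Lambda=\eta\int_k\mathrm{tr}\,\big[(G^\dagger v_yG-Gv_yG^\dagger)\,\partial_{k_x}^2G\big].\tag{26}$$

Suppose that one nondegenerate band $e(k)$, with projector $P$, crosses the energy $\xi$, and that $\nabla e\ne0$ there. Near this line $G=gP+\mathcal R$, where $g=1/(z-e)$ and $\mathcal R$ is smooth. The identity $Pv_y(1-P)=P(\partial_{k_y}P)(e-h)$ and its adjoint give

$$G^\dagger v_yG-Gv_yG^\dagger=(\bar g-g)\,[P,\partial_{k_y}P]+O(1).$$

The left side has no block within the range of $P$. The term $(\partial_{k_x}^2g)P$ of $\partial_{k_x}^2G$ therefore drops out. The leading contribution comes from $2\,\partial_{k_x}g\,\partial_{k_x}P$. All other terms are $O(|g|^2)$ and contribute $O(1)$ to $\Lambda$.

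With the Berry curvature $\Omega=i\,\mathrm{tr}\,(P[\partial_{k_x}P,\partial_{k_y}P])$, this gives

$$\Lambda=2i\eta\int_k\Omega\,(\partial_{k_x}e)\,g^2(\bar g-g)+O(1).$$

Use $\bar gg^2=(|g|^2-g^2)/2i\eta$. Against a smooth function, $g^2$ and $g^3$ have bounded integrals, while $|g|^2$ acts as $\pi\delta(\xi-e)/\eta+O(1)$. Hence, as $\eta\to0$,

$$\Lambda(\xi+i\eta)=\frac{\pi}{\eta}B(\xi)+O(1),\qquad B(\xi)=\int_k\delta(\xi-e)\,\Omega\,\partial_{k_x}e.\tag{27}$$

The function $B$ is the Berry curvature dipole. Set $\kappa=0$ and $\tau_0=1/2\gamma$. At such energies the integrand of Eq. (24) is $\tau_0(-f')B$ to leading order. This reproduces the nonlinear Hall coefficient of Sodemann and Fu [19], which checks the sign and normalization of Eq. (15).

The integrand of Eq. (22) becomes $\tau_0(-f')\,\omega^{l+2}B$. Up to conventions, these are the Berry-dipole nonlinear Nernst and thermal Hall coefficients of Refs. [9,10]. In the present model they give the net current driven by a gravitational field, while the net current driven by temperature is zero by Eq. (25).

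### F. An explicit example

Let $s_i$ be the Pauli matrices and take

$$h=\vec d\cdot\vec s,\qquad\vec d=w\,(\cos k_y,\ \cos k_x\sin k_y,\ \cos k_x).$$

This model has both mirror and time-reversal symmetry. To lowest order in $w$,

$$G^\dagger v_yG-Gv_yG^\dagger=\frac{2i\eta\,[h,v_y]}{|z|^4},\qquad\partial_{k_x}^2G=\frac{\partial_{k_x}^2h}{z^2}.$$

The required trace is

$$\mathrm{tr}\,([h,v_y]\,\partial_{k_x}^2h)=4i\,(\vec d\times\partial_{k_y}\vec d)\cdot\partial_{k_x}^2\vec d=-4iw^3\cos^2k_x\cos^2k_y.$$

Equation (26) then gives

$$\Lambda(z)=\frac{2\eta^2w^3}{|z|^4z^2}+O(w^4).\tag{28}$$

For $\kappa=0$ we use $\Lambda(i\gamma)\simeq-2w^3/\gamma^4$ and $\int d\omega\,(-f')\,\omega^2=\pi^2T^2/3$. To leading order in $w/\gamma$ and $T/\gamma$,

$$\chi_L^{(0)}\simeq-\frac{\pi T^2w^3}{3\gamma^4}\neq0,\qquad\chi_T^{(0)}=0.\tag{29}$$

Every nonconstant smooth Luttinger field thus produces a net current when $L$ is large, and no temperature profile does. The discrepancy cannot be removed by redefining the relation between $N$ and $T$. By continuity, $\chi_L^{(0)}\ne\chi_T^{(0)}$ also at small nonzero coupling.

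Phonons do generate a true thermal effect. Take $\lambda(\nu)=W(\nu/\nu_0)\,u(\nu/\nu_0)$, where $u\ge0$ is even, smooth and compactly supported, with $\int u=1$. As $\nu_0/T\to0$, both $\hat D(t)$ and $T\partial_T\hat D(t)$ tend boundedly to $WT$.

At zero coupling, $\hat n^\gtrless$ and their temperature derivatives are integrable, and $\hat n^<+\hat n^>$ is independent of $T$. In this limit, the term of first order in $W$ in Eq. (11) therefore gives

$$T\partial_T\Sigma_{\rm eq}=WT\int_k\tfrac12\,\mathrm{tr}\,(\omega+i\gamma-h)^{-1}\simeq\frac{WT}{\omega+i\gamma}.$$

For $|\omega|\ll\gamma$, Eq. (28) yields $\mathrm{Re}\,[\Lambda/(\omega+i\gamma)]\simeq-6w^3\omega/\gamma^6$. Equation (21) becomes

$$\chi_T^{(0)}\simeq-\frac{\pi WT^3w^3}{\gamma^6}=\frac{3WT}{\gamma^2}\,\chi_L^{(0)}.\tag{30}$$

The thermal coefficient is nonzero. It is proportional to the electron-phonon coupling and has a different temperature dependence from Luttinger's prediction.

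## IV. Summary and discussions

A temperature profile imposed by local reservoirs is exactly equivalent to the pair $\psi=T_0/T-1$ and $\vec A=\tau\nabla\ln T$. This identity holds for any on-site interaction and any size of the gradient. It replaces the approximate identification of Ref. [13] with potentials that are fixed by the profile.

Either potential alone gives the linear longitudinal transport. At second order the net transverse current is governed by the force $-\partial_T\Sigma_{\rm eq}\nabla T$. This force is of electron-phonon origin, as Ref. [13] expected, but it comes from the spatial variation of the retarded self-energy. Equations (21)-(23) give the true coefficient, Luttinger's coefficient and their difference in terms of equilibrium quantities. Equation (29) shows that Luttinger's method is not valid in general beyond linear response, which answers the question raised in Ref. [12].

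Theorem 2 is proved for the self-consistent Born equations with a local scalar self-energy, mirror symmetry, and a coupling that is weak relative to the reservoir damping. It does not cover dispersive phonons, impurity skew scattering, or the limit $\gamma\to0$ at fixed coupling. A finite bar can also carry edge currents, which the periodic geometry excludes. An imposed electric field accompanying the gradient is a real force, and it enters Eq. (15) through $V$.
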